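\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On Vojta's conjecture over function fields for $\omega$-integral curves and singular targets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vojta's conjectures, Campana's conjectures, function fields, Hasse-Schmidt differentials.}

\begin{abstract}
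A Hasse-Schmidt differential $\omega$ gives a height inequality of Garcia-Fritz for curves that are not $\omega$-integral, with respect to a normal crossings divisor with smooth $\omega$-integral components. We extend it to log canonical divisors in every dimension. On surfaces, and for webs in every dimension, we extend it to the $\omega$-integral curves outside a proper Zariski-closed set, with an arbitrarily small error and with the same truncation level and coefficient of the genus.
\end{abstract}
\maketitle

\section{Introduction}

Over complex function fields, Vojta's conjectures \cite{Voj87,Voj98} bound the height of a morphism $\phi\colon C\to X$ in terms of the genus of $C$ and of the points where $\phi$ meets a divisor, unless $\phi(C)$ lies in a proper Zariski-closed set. There has been much recent progress. OpenAI announced a proof for points of bounded degree \cite{OAI26}, and Peng \cite{Pen26} treats the truncated inequality for such points over function fields. Guo, Hou and Xie proved the sharp inequality for curves of genus at most one on any surface \cite[Theorem 1.3]{GHX26b}. When neither degree nor genus is bounded, the coefficient of the genus becomes the main issue. The value predicted in bounded degree is then too small \cite{Lev12}, and the coefficient of $g(C)-1$ must in general be at least $2\dim X$ \cite{ACG12}.

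An explicit coefficient, valid in every genus, comes from Garcia-Fritz's theorem \cite[Theorem 1.1]{GF22}. Let $\omega\in H^0(X,\LL\otimes(HS^m_X)_r)$ be a Hasse-Schmidt differential of order $m$ and degree $r$, and let $D=\sum D_i$ be a strict normal crossings divisor with $\omega$-integral components. If $\phi(C)$ is neither $\omega$-integral nor contained in $D$, then
\begin{equation}\label{gf}
h_D(\phi)-h_\LL(\phi)\le\sum_iN^{(m)}(D_i,\phi)+2r\max\{0,g(C)-1\}.
\end{equation}
Here $h$ denotes the degree of the pull-back, and $N^{(m)}(E,\phi)=\sum_{Q\in C}\min\{m,\ord_Q\phi^*E\}$. This result excludes singular targets, and it says nothing about $\omega$-integral curves, which may be Zariski dense. We address both points.

Given an effective $\mathbb Q$-divisor $\Delta$, fix a log resolution $\pi\colon Y\to X$ which is an isomorphism outside $\supp\Delta$. Write $\pi^*\Delta=\sum e_jE_j$, let $\tilde\phi$ be the lift of $\phi$ to $Y$, and put
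$$N_\pi^{(m)}(\Delta,\phi)=\sum_je_jN^{(m)}(E_j,\tilde\phi).$$
For $\Delta=D$ and $\pi=\mathrm{id}$ this is the sum in \eqref{gf}. We call $\omega$ a \emph{web} if $m=1$ and, over a finite extension of $\C(X)$, it is a product of $1$-forms $\omega_i$ with $\omega_i\wedge d\omega_i=0$.

\begin{theorem}[Main Theorem]\label{main}
Let $X/\C$ be a smooth projective variety with an ample divisor $A$. Let $m,r\ge1$ and $0\ne\omega\in H^0(X,\LL\otimes(HS^m_X)_r)$. Let $\Delta$ be an effective $\mathbb Q$-divisor, possibly zero, whose components are $\omega$-integral and such that $(X,\Delta)$ is log canonical. Consider nonconstant morphisms $\phi\colon C\to X$ from smooth projective curves, with $\phi(C)\not\subseteq\supp\Delta$.
\begin{enumerate}
\item[(i)] If $\phi(C)$ is not $\omega$-integral, then
$$h_\Delta(\phi)-h_\LL(\phi)\le N_\pi^{(m)}(\Delta,\phi)+2r\max\{0,g(C)-1\}.$$
\item[(ii)] Suppose that $\dim X=2$ or that $\omega$ is a web. For each $\epsilon>0$ there is a proper Zariski-closed set $Z\subset X$ such that whenever $\phi(C)\not\subseteq Z$, $\omega$-integral or not,
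$$h_\Delta(\phi)-h_\LL(\phi)\le N_\pi^{(m)}(\Delta,\phi)+2r\max\{0,g(C)-1\}+\epsilon h_A(\phi).$$
\end{enumerate}
In both parts, $N_\pi^{(m)}(\Delta,\phi)$ may be replaced by $rN^{(1)}(\supp\Delta,\phi)$.
\end{theorem}

Log canonicity cannot be dropped (Section \ref{s7}). For hyperplanes and the Wronskian, it is the linear condition satisfied by Nochka's weights \cite{Noc83}. In (ii), the coefficient of the genus does not depend on $\epsilon$ or $\Delta$, and neither the genus nor the gonality of $C$ is restricted.

On a surface, the curves left out of \eqref{gf} in fact satisfy Vojta's inequality with truncation one, for every target divisor.

\begin{theorem}\label{vojta}
Let $X$, $A$, $\omega$ be as above with $\dim X=2$, let $D$ be any strict normal crossings divisor, and let $\epsilon>0$. There is a finite union of curves $Z\supseteq D$ such that, if $\phi(C)\not\subseteq Z$ is $\omega$-integral, then
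$$h_{K_X+D}(\phi)\le N^{(1)}(D,\phi)+(m+1)\max\{0,g(C)-1\}+\epsilon h_A(\phi).$$
The coefficient $m+1$ is optimal for $m=1,2,3$.
\end{theorem}

We also obtain the Campana-type result of \cite{GF22} with no hypotheses of reducedness or ampleness, and none on the discriminant or the degenerate points. Unlike there, our exceptional sets are not explicit.

\begin{corollary}\label{camp}
Let $\dim X=2$ and let $\omega$, $D=\sum D_i$ be as in \eqref{gf}, with $\omega\neq0$. Let $\epsilon_i>0$ be rational numbers. Suppose that $M(D-m\sum\epsilon_iD_i-\LL)\sim A+E$ with $M\geq1$, $A$ ample and $E$ effective. If $B>2Mr$, then all but finitely many curves whose normalization $\phi$ meets each $D_i$ only with multiplicities at least $1/\epsilon_i$ satisfy $h_A(\phi)\le B\max\{0,g(C)-1\}$.
\end{corollary}

The statement one would like to have is the following.

\begin{conjecture}\label{conj}
Theorem \ref{main}(ii) holds for every $\omega\neq 0$ in every dimension.
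\end{conjecture}

We do not prove this. Its case $m=r=1$ on threefolds would already give the optimal coefficient $4$ for all curves on all surfaces, which to our knowledge is open; see Section \ref{s7}.

Part (i) rests on an extension theorem for Hasse-Schmidt differentials. It follows the strategy of Greb, Kebekus, Kov\'acs and Peternell \cite{GKKP11} for differential forms, and uses a theorem of Campana and P\u aun \cite{CP19}. Part (ii) uses an inequality for curves tangent to a foliation, analogous to one of McQuillan and Brunella for entire curves on surfaces \cite{McQ98,Bru99}. We prove it with Witt jets \cite{Bui96} and the averaging over jet orders of Demailly and Cadorel \cite{Dem11,Cad19}. The use of Witt jets in this way for Vojta's conjecture is due to OpenAI \cite{OAI26}. We take the jets transversally to the foliation, which removes the genus from the estimate. We know \cite{OAI26,Pen26} only through the accounts in \cite{GHX26a,GHX26b,LZZ26}, and no result of these five papers is used.

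Section \ref{s2} contains preliminaries. Section \ref{s3} treats singular targets and Section \ref{s4} treats foliations. Theorem \ref{vojta} is proved in Section \ref{s5}, and Theorem \ref{main} and Corollary \ref{camp} in Section \ref{s6}. Section \ref{s7} gives examples, including those for the optimality in Theorem \ref{vojta}.

\section{Definitions and preliminaries}\label{s2}

Throughout, $\phi\colon C\to X$ is a nonconstant morphism from a smooth projective curve. We write $\chi=2g(C)-2$ and $\chi^+=\max\{0,\chi\}$.

\subsection{Hasse-Schmidt differentials}
In \'etale coordinates $x_1,\dots,x_n$, the sheaf $HS^m_X$ is the polynomial $\OO_X$-algebra on the $d_ix_j$ with $1\le i\le m$, graded by $\deg d_ix_j=i$; see \cite{Voj07}. We put $d_0x_j=x_j$. A subvariety is \emph{$\omega$-integral} if $\omega$ pulls back to zero on its smooth locus. The curve $\phi(C)$ is $\omega$-integral if and only if the pull-back $\phi^\bullet\omega$ is zero \cite[Section 5]{GF22}.

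Fix $1\le k\le m+1$. Order the monomials lexicographically by $(l_m,\dots,l_k)$, where $l_i$ is the degree in $d_ix_1,\dots,d_ix_n$. This filters $(HS^m_X)_r$ with quotients
\begin{equation}\label{gr}
\Sym^{l_m}\Omega^1_X\otimes\cdots\otimes\Sym^{l_k}\Omega^1_X\otimes(HS^{k-1}_X)_{r'},\qquad r'+\sum_{i\ge k}il_i=r.
\end{equation}
Thus $\omega\ne0$ has a nonzero \emph{$k$-leading term}, a section of one of these quotients twisted by $\LL$. For $k=m+1$ it is $\omega$ itself. Taking $k=1$ on a curve shows that $(HS^m_C)_r$ is filtered by line bundles of degree at most $r\chi^+$.

Let $B=\sum E_j$ be a strict normal crossings divisor, with local equations $x_j$. Replacing $d_ix_j$ by $d_ix_j/x_j$ for these coordinates defines $HS^m_X(\log B)$. It has the same filtration, with $\Omega^1_X(\log B)$ in place of $\Omega^1_X$. For a prime divisor $E=\{x=0\}$ on a birational model of $X$, the \emph{logarithmic order} $w_E(\omega)$ is the largest $w$ such that $x^{-w}\omega$ lies in $HS^m(\log E)$ at the generic point of $E$. A hypersurface $E\subset X$ is $\omega$-integral exactly when $w_E(\omega)\ge1$.

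If $\phi(C)\not\subseteq B$, put $S=(\phi^*B)_{\rm red}$ and
$$\mathcal E_\phi=\phi^*\Omega^1_X+\phi^*\Omega^1_X(\log B)(-S).$$
The differential of $\phi$ maps $\mathcal E_\phi$ into $\Omega^1_C$. The $k$-leading term $\tau$ of $\omega$ gives a section $\phi^\bullet\tau$ of
\begin{equation}\label{Hphi}
\phi^*\LL\otimes\Sym^{l_m}\mathcal E_\phi\otimes\cdots\otimes\Sym^{l_k}\mathcal E_\phi\otimes(HS^{k-1}_C)_{r'}.
\end{equation}
The case $k=m+1$ of the next lemma is the local computation of \cite[Section 4]{GF22}, with weights.

\begin{lemma}\label{local}
Let $w_j=w_{E_j}(\omega)$ and $c_j=\ord_Q\phi^*E_j$. The order of $\phi^\bullet\tau$ at $Q$ is at least $\sum w_j\max\{0,c_j-m\}$, and also at least $\sum w_jc_j-r$.
\end{lemma}

\begin{proof}
For every $j$, each monomial of $\omega$, hence of $\tau$, has at least $w_j$ factors among $x_j,d_1x_j,\dots,d_mx_j$. A factor $d_ix_j$ with $i<k$ pulls back with order at least $c_j-i$. A factor with $i\ge k$ becomes $dx_j$, whose order in $\mathcal E_\phi$ is $c_j-1\geq c_j-i$. Finally, the indices $i$ in a monomial add up to $r$.
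\end{proof}

\subsection{Generic sequences}
A sequence of curves in a variety is \emph{generic} if every proper closed subset contains only finitely many of them. Any sequence has a subsequence which is generic in some closed subvariety: take a minimal closed set containing infinitely many terms. Almost all terms of that subsequence lift to a resolution of the subvariety. We will also use that, if $H$ is any divisor and $A$ is big, then $h_H\le c\,h_A$ for some constant $c$ and all curves outside a proper closed set.

\section{Local study of singular $\omega$-integral hypersurfaces}\label{s3}

\begin{theorem}\label{lc}
With $X,\omega,\Delta$ as in Theorem \ref{main}, every prime divisor $E$ over $X$ satisfies $w_E(\omega)\ge\ord_E\Delta$.
\end{theorem}

Recall that the orbifold cotangent sheaf $\Omega^1(F,\Delta_F)$ of a pair lives on an adapted finite cover. Near a general point of a component $\{y=0\}$ with coefficient $a$, it is generated by $y^{-a}dy$ and the differentials of the other coordinates. We need it only outside codimension two.

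\begin{lemma}\label{cp}
Let $(F,\Delta_F)$ be a projective log canonical pair with $-(K_F+\Delta_F)$ ample. No tensor power of $\Omega^1(F,\Delta_F)$ contains the pull-back of a $\mathbb Q$-line bundle of positive degree on general complete intersection curves.
\end{lemma}

\begin{proof}
Adding a general ample $\mathbb Q$-divisor to $\Delta_F$ enlarges the sheaf, so we may assume that the pair is log canonical with $K_F+\Delta_F\sim_{\mathbb Q}0$. Take a log resolution and give coefficient one to the exceptional divisors. The log canonical class is then effective and exceptional. By \cite[Theorem 1.3]{CP19}, for a log smooth pair with pseudo-effective log canonical class, every quotient of a tensor power of the orbifold cotangent bundle has nonnegative degree on every movable class. On our curves the tensor power itself has degree zero, so its subsheaves have nonpositive degree.
\end{proof}

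\begin{proof}[Proof of Theorem \ref{lc}]
The claim is clear for divisors on $X$. Replacing $\Delta$ by $(1-\delta)\Delta$ and letting $\delta\to0$, we may assume that $(X,\Delta)$ is klt. Take a log resolution on which the given divisor appears, with boundary the strict transform of $\Delta$ plus the reduced exceptional divisor. Its log canonical class is equivalent over $X$ to an effective divisor supported on the whole exceptional divisor. By \cite[Theorem 1.8]{Bir12}, a minimal model program over $X$ contracts all exceptional divisors, passing through $\mathbb Q$-factorial dlt pairs.

We treat these divisors in the reverse order of their contraction. Let $(Y,\Delta_Y)$ be the model on which $E$ is about to be contracted, and write $\Delta_Y=\Delta'+E+\sum E'$, where $\Delta'$ is the strict transform of $\Delta$. Put $w=w_E(\omega)$ and $e=\ord_E\Delta$, and define $w',e'$ similarly for each $E'$. By induction, $w'\ge e'$. Let $F$ be a component of a general fibre of the contraction restricted to $E$. Adjunction gives a log canonical pair $(F,\Delta_F)$, and both $-(K_F+\Delta_F)$ and $-E|_F$ are ample.

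At a general point of a divisor of $E$ there are two possibilities; see \cite[Section 9]{GKKP11} and \cite[Sections 3.3 and 4.1]{Kol13}.
\begin{enumerate}
\item[(a)] $Y$ is smooth and $\Delta_Y=E+E'$ has normal crossings.
\item[(b)] No $E'$ passes through the point, and $Y$ is the quotient of a smooth chart with coordinates $(x,y,z)$ by a cyclic group of order $\nu\geq1$, acting freely outside $\{x=y=0\}$. Here $E=\{x=0\}$, and $y^\nu,z$ are coordinates on $E$. The restriction of $\Delta'$ to $\{x=0\}$ is $a\{y=0\}$ with $0\le a<1$, and the different has coefficient $1-(1-a)/\nu$.
\end{enumerate}
On these charts, divide $\omega$ by a local equation of $wE+\sum w'E'$. The result is a logarithmic differential outside codimension two, hence everywhere. Its restriction $\omega_0$ to $E$ is nonzero. Let $\tau$ be the $1$-leading term of $\omega_0$.

In case (b) with $a>0$, we claim that $\omega_0$ lies in the ideal $(y,d_1y,\dots,d_my)$. Indeed, $\{x=y=0\}$ lies on an $\omega$-integral hypersurface. At a general point above it, the normalization of that hypersurface has coordinates $(u,z)$, with $x=u^\alpha\cdot\text{unit}$, $\alpha\geq1$, and $u\mid y$. Pull $x^{-w}\omega$ back as a differential with logarithmic poles along $u=0$, and reduce modulo $u$. Then $y$ and the $d_iy$ become zero. The element $d_ix/x$ becomes $\alpha\,d_iu/u$ plus a polynomial in the $d_jz$ and the $d_ju/u$ with $j<i$. So the $d_ix/x$ and $d_iz$ remain algebraically independent. As the pull-back is zero, the claim follows.

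On an adapted cover of $F$, let $\mathcal V$ be the bundle obtained from the restriction of $\Omega^1_Y(\log(E+\sum E'))$, computed on the charts, by adjoining $y^{-a}dy$ in case (b). The residue along $E$ and the conormal sequence of $F\subseteq E$ filter $\mathcal V$ with quotients $\Omega^1(F,\Delta_F)$ and trivial bundles. Here we use that $(y^\nu)^{-1+(1-a)/\nu}d(y^\nu)=\nu y^{-a}dy$. By the claim, $\tau$ is divisible by $y^a$ as a tensor in $\mathcal V$.

Passing to a nonzero graded piece of $\tau$, we get a nonzero map from the $\mathbb Q$-line bundle
$$\Big(\Delta'+wE+\sum w'E'-\LL\Big)\Big|_F\equiv\Big((w-e)E+\sum(w'-e')E'\Big)\Big|_F$$
to a tensor power of $\Omega^1(F,\Delta_F)$. The equivalence holds because $F$ is contracted in $X$. If $w<e$, the right side is ample plus effective, contradicting Lemma \ref{cp}.
\end{proof}

\section{Curves tangent to a foliation}\label{s4}

Let $\FF$ be a foliation, possibly singular, of codimension $q$ on a smooth projective variety $X$ of dimension $n$, with $0<q<n$. Let $D$ be a strict normal crossings divisor. For $\phi$ with image not contained in $D\cup\mathrm{Sing}\,\FF$, let $\mathcal N_\phi\subseteq\phi^*\Omega^1_X(\log D)$ be the saturated subsheaf which is generically the conormal bundle of $\FF$.

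\begin{theorem}\label{fol}
Let $A$ be ample and $\epsilon>0$. Outside a proper Zariski-closed set, every $\phi$ tangent to $\FF$ satisfies $\deg\mathcal N_\phi\le\epsilon h_A(\phi)$.
\end{theorem}

\subsection{Witt jets}
Fix $k\ge1$ and a prime $p>k$. Let $\kappa=\overline{\mathbb F}_p$ and $W=W(\kappa)$. For a $\kappa$-algebra $R$, let $\W(R)$ be the ring of Witt vectors $b=(b_{(0)},\dots,b_{(k)})$, and let $I$ be its ideal $\{b_{(0)}=0\}$. We write $[\,\cdot\,]$ for Teichm\"uller lifts and $V$ for the shift. We have
\begin{equation}\label{VV}
V^i[b]\,V^j[c]=V^{i+j}[b^{p^j}c^{p^i}].
\end{equation}
Moreover $I^{k+1}=0$, so Taylor's formula applies to points congruent modulo $I$.

For $U$ smooth over $W$, let $J(U)$ be the $\kappa$-scheme with $J(U)(R)=U(\W(R))$. If $U$ is affine with \'etale coordinates $x=(x_1,\dots,x_n)$, its ring is $\OO(U_\kappa)[x_{(1)},\dots,x_{(k)}]$. For $f\in\OO(U)$ and $i\ge1$, Taylor's formula and \eqref{VV} give
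\begin{equation}\label{tri}
f_{(i)}=\sum_j(\partial f/\partial x_j)_{(0)}^{p^i}\,x_{j,(i)}+\text{a function of }x_{(0)},\dots,x_{(i-1)}.
\end{equation}

\begin{lemma}\label{ring}
Let $(R_j)_{j\geq0}$ be an increasing multiplicative filtration of $R$ by additive subgroups, with $1\in R_0$. The vectors with $b_{(i)}\in R_{ip^i}$ for all $i$ form a subring of $\W(R)$.
\end{lemma}

\begin{proof}
The $i$-th component of a sum or difference is homogeneous of degree $p^i$ when the $j$-th components have degree $p^j$. For products, use \eqref{VV}.
\end{proof}

Give $x_{(i)}$ the \emph{weight} $ip^i$. Expanding $f$ around the point with coordinates $[x_{(0)}]$ and using Lemma \ref{ring}, we see that $f_{(i)}$ has weight at most $ip^i$. So the filtration by weight is independent of the coordinates.

Let $a\in J(U)(R)$. The components of the Witt difference $u=x-x(a)$ are formal coordinates along $a$. Give $u_{(i)}$ the \emph{degree} $p^i$. The \emph{index} $\ind_a\sigma$ of a function $\sigma$ is the least degree occurring in its expansion. Among the terms of that degree, keep those for which $(d_k,\dots,d_0)$ is lexicographically largest, where $d_i$ is the total exponent of the variables $u_{(i)}$. Their sum is the \emph{symbol} of $\sigma$ at $a$.

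Consider a change of coordinates over $\W(R)$ with Jacobian matrix $\Theta$ at $a$. It replaces $u$ by $\Theta u$ plus a vector in the square of the ideal $(u)$. The $i$-th component of such a vector has index at least $2p^i$, by homogeneity of the Witt operations. So, up to terms of larger index, $u_{(i)}$ is replaced by
\begin{equation}\label{symb}
\Theta_{(0)}^{[p^i]}u_{(i)}+\text{a homogeneous polynomial of degree $p^i$ in }u_{(0)},\dots,u_{(i-1)},
\end{equation}
where $[p^i]$ raises each entry to the power $p^i$. Hence the index is intrinsic, and the symbol is a well-defined element of $\bigotimes_i\Sym^{d_i}(\mathrm{Fr}^{i*}a_{(0)}^*\Omega^1_U)$, with $\mathrm{Fr}$ the absolute Frobenius.

\subsection{A Roth lemma}
On $\kappa[x_{(0)},\dots,x_{(k)}]$, the ring of $J(\mathbb A^n)$, put $\deg x_{(i)}=p^i$. Translations preserve this degree, so $\ind_a\le\deg$.

\begin{lemma}\label{roth}
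Let $0<\delta\le1$, $\delta'=(\delta/16)^{2^{nk}}$ and $p\ge2/\delta'$. Let $\Sigma\subset\W(\kappa)^n$ be finite and nonempty. If a nonconstant polynomial $\Psi$ has average index at least $\delta\deg\Psi$ on $\Sigma$, then some nonconstant $f\in\kappa[x_{(0)}]$ has average multiplicity at least $\delta'\deg f$ at the points $a_{(0)}$, $a\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\partial_{j,i}$ be the translation-invariant vector field equal to $\partial/\partial x_{j,(i)}$ at the origin. It is homogeneous of degree $-p^i$, and the addition law gives
$$\partial_{j,i}=\partial/\partial x_{j,(i)}-x_{j,(i)}^{p-1}\,\partial/\partial x_{j,(i+1)}+\cdots.$$
For $i<k$, its $p$-th power is an invariant field of degree $-p^{i+1}$ in the $j$-th group of variables, and it sends $x_{j,(i+1)}$ to $-(p-1)!=1$. Thus $\partial_{j,i}^p=\partial_{j,i+1}$. Consequently, a polynomial killed by all the $\partial_{j,0}$ is a $p$-th power.

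Order the variables by increasing $i$. It suffices to eliminate the last variable $z=x_{j,(i)}$ occurring in $\Psi$, when $i\ge1$, at the cost of replacing $\delta$ by $\delta^2/16$. Index and degree are additive, so we may assume that $\Psi$ is irreducible and still involves $z$. Put $b=\deg_z\Psi$ and $N=\deg\Psi\ge bp^i$. Choose $\partial$ among the $\partial_{j',0}$ with $\partial\Psi\ne0$. This polynomial has smaller degree than $\Psi$, so it is coprime to $\Psi$. It involves no variable after $z$, has degree at most $b$ in $z$, and has index at least $\ind_a\Psi-1$ at $a$.

Let $P\ne0$ be the resultant of $\Psi$ and $\partial\Psi$ in $z$, with formal degrees $(b,b)$. Then $\deg P\le2bN$. We may compute $P$ using the variable $u_{j,(i)}$ centred at $a$, which is $z$ plus a polynomial in earlier variables. Put $\alpha=\max\{0,\ind_a\Psi-1\}$. In the Sylvester matrix, the row of $u_{j,(i)}^t$ has entries of index at least $\alpha-tp^i$. Therefore
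$$\ind_aP\ge\sum_{t=0}^{b-1}\max\{0,\alpha-tN/b\}\ge\frac{b\alpha^2}{2N}.$$
Since $\delta N\ge2$, convexity shows that the average index of $P$ is at least $bN\delta^2/8$. So $P$ is nonconstant, with average index at least $(\delta^2/16)\deg P$.
\end{proof}

\subsection{An auxiliary section}
Finitely many objects over $\C$ can be spread out over a subring $\Lambda$ which is smooth and of finite type over $\mathbb Z$. For all large $p$ there is a homomorphism $\Lambda\to W$. Statements ``for large $p$'' refer to base change by any such homomorphism, after localizing $\Lambda$ so that the relevant open conditions persist.

In suitable \'etale coordinates $(s,y)$, with $s\in\mathbb A^{n-q}$ and $y\in\mathbb A^q$, the foliation is spanned by commuting fields $\xi_b=\partial/\partial s_b+\sum_jg_{bj}\,\partial/\partial y_j$. For $t\in I^{n-q}$, the \emph{flow} $f\mapsto\sum_{|\beta|\le k}t^\beta\xi^\beta f/\beta!$ is an automorphism of the chart over $\W(R)$, congruent to the identity modulo $I$. Let $\mathcal K$ be the determinant of the conormal sheaf of $\FF$.

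\begin{proposition}\label{aux}
There is a line bundle $H_X$ on $X$ with the following property. For every $\eta>0$ there are $k\geq1$ and $\mu>0$ such that, for large $p$ and then large $\ell$, with $M=\lfloor\mu\ell\rfloor$, the pull-back of $\mathcal K^{-M}\otimes H_X^{\lfloor\eta M\rfloor}$ to $J(X)$ has a nonzero section $\sigma$ of weight at most $\ell$, invariant under the flows of a fixed chart.
\end{proposition}

\begin{proof}
\emph{Step 1: transverse coordinates.} Choose a smooth projective birational model $\rho\colon X'\to X$ on which the conormal sheaf extends to a subbundle $\mathcal N\subseteq\rho^*\Omega^1_X$ having a full flag, with quotients $L_1,\dots,L_q$. Put $E=2K_{X'/X}$. Then $X^\circ=X'\setminus E$ is an open subset of $X$ whose complement has codimension at least two. A local equation $e$ of $E$ is the square of a Jacobian. So for each local vector field $\partial$ on $X$, the derivation $e\partial$ preserves $\OO_{X'}$ and the ideal $(e)$.

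Cover $X'$ by finitely many affine charts $U$, each with an equation $e$ and \'etale coordinates $(s,y)$ coming from $X$, such that the $g_{bj}$ are regular on $U$. The forms $\vartheta_j=dy_j-\sum_bg_{bj}ds_b$ are a basis of $\mathcal N$. Choose $\Theta\in GL_q(\OO(U))$ such that $\Theta\vartheta$ is adapted to the flag. For $x\in U\setminus E$ and $P$ formally close to $x$, put
$$z(x,P)=\Theta(x)\Big(\sum_\beta\frac{(s(x)-s(P))^\beta}{\beta!}(\xi^\beta y)(P)-y(x)\Big).$$
These functions of $P$ are constant along the formal leaves, and their linear part is $\Theta\vartheta$.

Use tildes for a second chart. Let $\tilde x$ be formally close to $x$, with difference of coordinates $w$. Then
\begin{equation}\label{G}
\tilde z(\tilde x,P)=G\big(x;w,z(x,P)\big),\qquad G\in e\,\OO(U\cap\tilde U)[[w/e,z/e]],\quad G(x;0,0)=0.
\end{equation}
Indeed, $G$ is obtained by taking for $P$ the point of its leaf with coordinates $(s(x),y(x)+\Theta(x)^{-1}z)$. To see the bound on poles, note that a regular function on $X'$ has Taylor expansion in $\OO[[w/e,z/e]]$ at $\tilde x$ or at $P$. Differences of the functions $\tilde s,\tilde y$, which are regular on $X$, lie in $e\OO[[w/e,z/e]]$. Finally, $\tilde\xi^\beta\tilde y$ lies in $e^{1-|\beta|}\OO$ for $|\beta|\ge1$, and its expansion lies in $e^{1-|\beta|}\OO[[w/e,z/e]]$. The matrix $\partial G/\partial z(x;0,0)$ is the triangular transition matrix of $\mathcal N$.

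\emph{Step 2: a vector bundle.} Truncate these series at degree $k$ and take $p$ large. On each chart, smoothness gives $x^\sharp\in U(\W(\OO(U_\kappa)))$ lifting the identity of $U_\kappa$. Evaluate $z(x^\sharp,P)$ at the universal point $P$ of $J(U\setminus E)$. We get functions $z_{j,(i)}$, for $1\le j\le q$ and $1\le i\le k$, which are invariant under flows. They have weight at most $ip^i$ by Lemma \ref{ring}, and they are algebraically independent over $\OO(U_\kappa)$ by \eqref{tri}.

Put $\hat z_{j,(i)}=e^{(i-1)p^i}z_{j,(i)}$. On an overlap, apply Lemma \ref{ring} with $R_t$ the set of polynomials of weight at most $t$ in $e^{-t}\OO[\hat z]$. The resulting subring contains $\W(\OO)$, $z/[e]$ and $w/[e]$, where $w$ is now the difference of the coordinates of $\tilde x^\sharp$ and $x^\sharp$. It contains $e(x^\sharp)/[e]$, which is $1$ plus a nilpotent, hence a unit. By \eqref{G} it contains $\tilde z/[e]$. This says that the functions $\hat z_{(i)}$ of the second chart lie in $\OO[\hat z]$ and have weight at most $ip^i$.

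Thus the monomials in $\hat z$ of weight at most $\ell$ are local bases of a vector bundle $\mathcal V_\ell$ on $X'_\kappa$. By \eqref{tri}, the transitions are triangular for the lexicographic order. The line bundle quotient attached to exponents $(a_{ji})$ is
$$\sum_jM_j(L_j+E)-\ell'E,\qquad M_j=\sum_ip^ia_{ji},\quad \ell'=\sum_{j,i}ip^ia_{ji}\le\ell.$$

\emph{Step 3: sections.} Choose $H$ on $X'$ such that $H\pm(L_j+E)$ and $H\pm E$ are ample. Put $\lambda_k=\sum_{i\le k}1/i$ and $\mu=\lambda_k/(qk+1)$. Twist $\mathcal V_\ell$ by $-M\sum(L_j+E)+\ell E+\lfloor\eta M\rfloor H$. The quotients become
$$\mathcal B=\sum_j(M_j-M)(L_j+E)+(\ell-\ell')E+\lfloor\eta M\rfloor H.$$
Put $T=\sum_j|M_j/M-1|+(\ell-\ell')/M$. If $T\le\eta/3$ and $M$ is large, then $\mathcal B-\lfloor\eta M/2\rfloor H$ is nef. Fujita's vanishing theorem \cite{Fuj83} and Riemann-Roch then give $h^1(\mathcal B)=0$ and $h^0(\mathcal B)\ge c_1M^n$. In all cases $h^1(\mathcal B)\le c_2M^n(1+T)^n$. For this last bound, write each of $L_j,E,H$ as a difference of smooth very ample divisors and induct on the dimension. Only finitely many subvarieties occur, and they can be chosen over $\C$. So $c_1,c_2>0$ are independent of $k$ and $p$.

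As $\ell\to\infty$, the numbers $t_{ji}=ip^ia_{ji}/\ell$ and $t_0=1-\ell'/\ell$ equidistribute in the simplex with $N=qk+1$ barycentric coordinates. In the limit, $M_j/M=\mu^{-1}\sum_it_{ji}/i$ and $(\ell-\ell')/M=t_0/\mu$. Each coordinate has mean $1/N$ and $b$-th moment at most $b!/N^b$. The mean of a product of two coordinates is $1/(N(N+1))$ if they are distinct, and twice that otherwise. Hence $M_j/M$ has mean $1$, variance at most $2/\lambda_k^2$ and $b$-th moment at most $b!$. Also, $t_0/\mu$ has $b$-th moment at most $b!/\lambda_k^b$.

So, as $k\to\infty$, the variable $T$ tends to $0$ in probability with all moments bounded. For a large $k$ independent of $p$, and then large $\ell$, we obtain $\sum_{\mathcal B}(h^0(\mathcal B)-h^1(\mathcal B))>0$. Since $h^0-h^1$ is superadditive in exact sequences, the twisted bundle has a nonzero section.

Let $H_X$ extend $H|_{X^\circ}$. Our section is a section of $\mathcal K^{-M}\otimes H_X^{\lfloor\eta M\rfloor}$ on $J(X^\circ)$. It extends to the smooth scheme $J(X)$, because the complement has codimension at least two.
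\end{proof}

\subsection{The height estimate}

\begin{proposition}\label{K}
Outside a proper Zariski-closed set, every $\phi$ tangent to $\FF$ satisfies $h_{\mathcal K}(\phi)\le\epsilon h_A(\phi)$.
\end{proposition}

\begin{proof}
Suppose that the tangent curves violating this are Zariski dense. Replacing $A$ by a multiple and changing $\epsilon$, we may assume that $A$ is very ample, that $T_X\otimes A$ is globally generated, and that $A-H_X$ is ample. Apply Proposition \ref{aux} with $\eta=\epsilon/2$.

Choose a finite map $\varpi\colon X\to\PP^n$ with $\varpi^*\OO(1)=A$. Choose a hypersurface $\{P_0=0\}$ containing the hyperplane at infinity, and let $U=\varpi^{-1}\{P_0\ne0\}$. We arrange that $\varpi$ is \'etale on $U$, that $U$ lies in the fixed chart, and that $\mathcal K$ and $H_X$ are trivial on $U$. Let $x$ be the affine coordinates of $\PP^n$.

\emph{Step 1: the index is large.} Let $\phi$ be a violating curve meeting $U$, and take $p$ large for $\phi$. On each affine open subset $\mathrm{Spec}\,R$ of $C_\kappa$, lift the inclusion to a point $\gamma\in C(\W(R))$. Expand $\sigma$ along $\phi(\gamma)$; the coefficients lie in $R$.

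At the generic point, the index and symbol do not depend on $\gamma$. Indeed, as $\phi$ is tangent to $\FF$, Taylor's formula shows that for a second lift $\gamma'$ the flow with $t=s(\phi(\gamma'))-s(\phi(\gamma))$ takes $\phi(\gamma)$ to $\phi(\gamma')$. This flow preserves $\sigma$ and has Jacobian congruent to $1$ modulo $I$, so \eqref{symb} applies. Hence the symbols glue to a nonzero global section of
$$\phi^*\big(\mathcal K^{-M}\otimes H_X^{\lfloor\eta M\rfloor}\big)\otimes\bigotimes_i\Sym^{d_i}(\mathrm{Fr}^{i*}\phi^*\Omega^1_X)$$
on $C_\kappa$. The first factor has degree at most $-\epsilon Mh_A(\phi)/2$, and $\Omega^1_X$ is a subbundle of a sum of copies of $A$. So the generic index $\sum d_ip^i$ is at least $\epsilon M/2$. The index does not decrease under specialization. Thus every closed point of $\phi(C_\kappa)$ has a lift $a\in J(X)(\kappa)$ with $\ind_a\sigma\ge\epsilon M/2$.

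\emph{Step 2: the degree is small.} On $J(U)$, the section $\sigma$ is a polynomial in $x_{(1)},\dots,x_{(k)}$ of weight at most $\ell$, with coefficients in $\OO(U_\kappa)$. We claim that these coefficients have poles of order $O(\ell)$ along each component $\Gamma$ of $X\setminus U$. In this step the implied constants do not depend on $p$ or $\ell$.

Let $v$ be the Gauss extension of $\ord_\Gamma$ to such polynomials. In \'etale coordinates near the generic point of $\Gamma$, the section $\sigma$ has regular coefficients and weight at most $\ell$. Changing the trivialization costs $O(\ell)$. It therefore suffices to show that $v(f_{(i)})\ge-O(p^i)$ for each fixed rational function $f$ on $X$. Let $\Phi(x,f)=0$ be its minimal equation. By \eqref{tri}, $-(\partial\Phi/\partial f)_{(0)}^{p^i}f_{(i)}$ is the $i$-th component of $\Phi(x,(f_{(0)},\dots,f_{(i-1)},0,\dots))$. That component has degree at most $p^i\deg\Phi$ when the $j$-th components have degree $p^j$. Induction on $i$ proves the claim.

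Multiply $\sigma$ by $P_0^{O(\ell)}$ to clear the poles, and take the norm by $\varpi$. We obtain a nonzero $\Psi\in\kappa[x_{(0)},\dots,x_{(k)}]$ of degree $O(\ell)$. Its pull-back to $J(U)$ is divisible by $\sigma$. So there is $\delta>0$, independent of $p$, $\ell$ and the curves, such that $\Psi$ is nonconstant and $\ind_{\varpi(a)}\Psi\ge\delta\deg\Psi$ for every $a\in J(U)(\kappa)$ as in Step 1.

\emph{Step 3: a contradiction.} Take $\delta'$ from Lemma \ref{roth} and an integer $d>n!/\delta'$. By density, we can choose $\binom{n+d}{n}$ points in $U$, lying on violating curves, whose images in $\mathbb A^n$ lie on no hypersurface of degree $d$. Choose $p$ large for these points and curves, and then choose $\ell$. Let $\Sigma_0\subset\kappa^n$ be the set of reduced images. Lemma \ref{roth} gives a nonconstant $f$ with average multiplicity at least $\delta'\deg f$ on $\Sigma_0$.

Let $f_a$, for $a\in\Sigma_0$, be the Lagrange interpolation polynomials of degree at most $d$. As $\sum f_a=1$, the polynomials $(x_j-a_j)f_a$ have common zero set exactly $\Sigma_0$. Intersect $f=0$ with $n-1$ general linear combinations of them. By B\'ezout's theorem, the average multiplicity of $f$ is at most
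$$(d+1)^{n-1}\binom{n+d}{n}^{-1}\deg f\le\frac{n!}{d+1}\deg f<\delta'\deg f.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{fol}]
Fix $e\ge1$. Adjoin $e$-th roots of finitely many local equations of the components of $D$, and resolve. We get a generically finite map $\rho\colon Y\to X$, with $Y$ smooth and projective, such that $B=\rho^{-1}D$ has strict normal crossings and $\rho^*D\ge eB$. We may assume that the conormal sheaf extends to a subbundle $\mathcal N\subseteq\rho^*\Omega^1_X(\log D)$.

The map $\det\mathcal N\to\Omega^q_Y(\log B)\subseteq\Omega^q_Y(B)$ embeds $\det\mathcal N(-B)$ in the determinant of the conormal sheaf of $\rho^*\FF$. Lift $\phi$ to $Y$ after a finite cover of $C$; this multiplies all degrees by the same factor. Since $\rho^*A$ is big, Proposition \ref{K} gives $\deg\mathcal N_\phi\le h_D(\phi)/e+\epsilon h_A(\phi)/2$ outside a proper closed set. Now take $e$ large.
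\end{proof}

\section{Properties of $\omega$-integral curves and the proof of Theorem \ref{vojta}}\label{s5}

In this section $X$ is a surface. Consider a generic sequence of morphisms $\phi\colon C\to X$; we omit its index and write $h=h_A(\phi)$. Let $x,y$ be \'etale coordinates on an affine open set $U$. Passing to a subsequence and perhaps exchanging them, assume that $x$ is nonconstant on the curves. Put $y_i=d^iy/dx^i\in\C(C)$.

We say that the sequence has \emph{order $k$} if some nonzero polynomial in $\OO(U)[y_1,\dots,y_k]$ vanishes on all its curves, while each nonzero polynomial in $\OO(U)[y_1,\dots,y_{k-1}]$ vanishes on only finitely many.

\begin{lemma}\label{order}
A generic sequence of $\omega$-integral curves has a subsequence of some order $k$ with $1\le k\le m$. In a sequence of order $k$, a nonzero differential of order less than $k$ on $U$ pulls back to zero on only finitely many curves.
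\end{lemma}

\begin{proof}
Along a curve, $d_iy$ equals $y_i(d_1x)^i/i!$ plus a universal polynomial in the $d_jx$ and $y_1,\dots,y_{i-1}$. This triangular substitution turns a nonzero differential of order $l$ into a nonzero polynomial in $y_1,\dots,y_l$ and the $d_jx$. The $d_jx$ are algebraically independent over $\C(C)$. So, if the differential vanishes on a curve, all coefficients of this polynomial in the $d_jx$ vanish on it. Both claims follow, on taking the least $k$ for which infinitely many curves satisfy a common equation.
\end{proof}

Let $D=\sum D_i$ be a strict normal crossings divisor and $S=(\phi^*D)_{\rm red}$. Let $\mathcal M_\phi$ be the kernel of $\phi^*\Omega^1_X(\log D)\to\Omega^1_C(S)$.

\begin{proposition}\label{normal}
In a generic sequence of order $k$ with $g(C)=O(h)$, for each $\epsilon>0$ almost all terms satisfy
$$\deg\mathcal M_\phi\le\tfrac{k-1}{2}\chi+\epsilon h.$$
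\end{proposition}

\begin{proof}
Suppose that infinitely many terms fail, and keep only those. We may then pass freely to subsequences.

\emph{Step 1: removing logarithmic poles.} We factor the equations of $D$ into powers, in the spirit of \cite{Voj00}. Fix $e\ge1$ and put $c_{i,Q}=\ord_Q\phi^*D_i$. By Riemann-Roch there are $a,b_i\in\C(C)$ of degree $O(h)$ with
$$\ord_Qa=1,\qquad\ord_Qb_i=\lfloor c_{i,Q}/e\rfloor\qquad(Q\in S).$$
Together with $\phi$, they map $C$ to a product of $X$ and projective lines. Let $x_i$ be a local equation of $D_i$. Take a smooth projective model $Y$ of this product, unchanged over $X\setminus D$, on which the ideals $(x_i,a^c)$ for $c\le e^2$ and $(x_i,b_i^e)$ are invertible. The curves lift to $\psi\colon C\to Y$, with height $O(h)$.

Let $Q\in S$ and $c=\max_ic_{i,Q}$. If $c\le e^2$, then $x_i=a^{c_{i,Q}}f_i$ with $f_i$ a unit at $\psi(Q)$. So a local section of $\phi^*\Omega^1_X(\log D)$ is $\lambda\,da/a$ plus a section of $\psi^*\Omega^1_Y$, with $\lambda\in\OO_{C,Q}$. If it lies in $\mathcal M_\phi$, taking its residue on $C$ gives $\lambda(Q)=0$. Hence it lies in $\psi^*\Omega^1_Y$.

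If $c>e^2$, write $x_i=b_i^ef_i$ with $f_i$ regular at $\psi(Q)$ and $\ord_Qf_i<e$. Then $dx_i/x_i=e\,db_i/b_i+df_i/f_i$ has a pole of order at most $c/e$ in $\psi^*\Omega^1_Y$. Altogether,
\begin{equation}\label{R}
\mathcal M_\phi(-R)\subseteq\psi^*\Omega^1_Y,\qquad\deg R\le h_D(\phi)/e,
\end{equation}
for some effective divisor $R$ on $C$.

\emph{Step 2: differentiation.} Let $Y_0$ be a resolution of a subvariety of $Y$ in which a subsequence is generic. It dominates $X$, and \eqref{R} persists for the lifts $\psi_0$. Given $\psi_i\colon C\to Y_i$, lift the curves to the bundle of tangent lines $\PP(T_{Y_i})$, and define $\psi_{i+1}\colon C\to Y_{i+1}$ in the same way. The bundle $\OO(1)$ has degree at most $\chi$ on the lifts, so all heights remain $O(h)$. Stop at $Y_k$.

The tautological direction defines derivations $\partial\colon\C(Y_i)\to\C(Y_{i+1})$ which restrict to $d/dx$ on the curves. By genericity they extend one another. Let $\mathcal K_i$ be the kernel of $\psi_i^*\Omega^1_{Y_i}\to\Omega^1_C$. At the generic point of $C$, define the Lie derivative
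$$\nabla(\lambda\,df)=\frac{d\lambda}{dx}\,df+\lambda\,d(\partial f),$$
for $\lambda\in\C(C)$ and $f$ a function on $Y_i$ regular generically along the curve. For a local parameter $t$ at any $Q\in C$, put $\nabla_t=(dx/dt)\nabla$.

We claim that $\nabla_t\mathcal K_i\subseteq\mathcal K_{i+1}$ at $Q$. Choose coordinates $f_j$ at $\psi_i(Q)$ such that $df_1/dt$ has the least order. The functions $p_j=\partial f_j/\partial f_1$ are regular at $\psi_{i+1}(Q)$. The forms $df_j-p_jdf_1$ generate $\mathcal K_i$, and
$$\nabla_t(df_j-p_jdf_1)=\frac{df_1}{dt}\,dp_j-\frac{dp_j}{dt}\,df_1.$$
This is regular and restricts to zero on $C$, which proves the claim.

\emph{Step 3: a Wronskian.} In $\C(Y_k)$, the functions $x,y=y_0,y_1,\dots,y_{k-1}$ are algebraically independent, and $y_k$ is algebraic over them. So the $k$ forms $\theta_i=dy_i-y_{i+1}dx$, for $0\le i<k$, define a foliation by curves on a model of $\C(X)(y_1,\dots,y_k)$. Pull it back to $Y_k$. The curves $\psi_k$ are tangent to it, and $\nabla\theta_i=\theta_{i+1}$ for $i<k-1$.

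If $\lambda\theta_0$ generates $\mathcal M_\phi(-R)$ at $Q$, then by Step 2 the section
$$\lambda\theta_0\wedge\nabla_t(\lambda\theta_0)\wedge\cdots\wedge\nabla_t^{k-1}(\lambda\theta_0)=\lambda^k(dx/dt)^{\binom k2}\theta_0\wedge\cdots\wedge\theta_{k-1}$$
of $\det\mathcal N_{\psi_k}$ is regular at $Q$. It is nonzero for almost all curves. By Theorem \ref{fol} on $Y_k$, with empty boundary, almost all terms satisfy
$$k(\deg\mathcal M_\phi-\deg R)-\tbinom k2\chi\le\deg\mathcal N_{\psi_k}\le\epsilon h/2.$$
For large $e$, this and \eqref{R} contradict our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vojta}]
If the inequality fails for infinitely many images, we get a generic sequence of violating curves. Violation forces $g(C)=O(h)$. By Lemma \ref{order} we may assume that the sequence has order $k\le m$. For almost all terms, Proposition \ref{normal} gives
$$h_{K_X+D}(\phi)\le\deg\mathcal M_\phi+\chi+\deg S\le N^{(1)}(D,\phi)+\tfrac{k+1}{2}\chi+\epsilon h,$$
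a contradiction. Optimality is shown in Section \ref{s7}.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{camp}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Pull $\omega$, $\LL$ and $\Delta$ back to the log resolution $Y$, and write $\phi$ for $\tilde\phi$. Put $B=\sum E_j$. By Theorem \ref{lc}, $w_{E_j}(\omega)\ge e_j$. Let $v(\phi)$ be either of the numbers
$$h_\Delta(\phi)-N^{(m)}_\pi(\Delta,\phi),\qquad h_\Delta(\phi)-rN^{(1)}(B,\phi).$$
By Lemma \ref{local}, for every $k$-leading term $\tau$, the section $\phi^\bullet\tau$ of \eqref{Hphi} vanishes along an effective divisor of degree at least $v(\phi)$. Thus, if $\phi^\bullet\tau\neq0$ and \eqref{Hphi} is filtered by line bundles of degree at most $d$, then $v(\phi)\le d$.

For (i), take $k=m+1$. Then $\phi^\bullet\omega\ne0$, and we may take $d=h_\LL(\phi)+r\chi^+$.

For (ii), we may replace $A$ by an ample divisor on $Y$, since $\pi^*A$ is big. Write $h=h_A(\phi)$.

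\emph{Surfaces.} Suppose that there is a generic sequence of violating curves. They are $\omega$-integral by (i), and they satisfy $g(C)=O(h)$. Pass to a subsequence of order $k\le m$, and let $\tau$ be the $k$-leading term of $\omega$. In a local frame for the symmetric powers in \eqref{gr}, some component of $\tau$ is a nonzero differential of order less than $k$. By Lemma \ref{order}, $\phi^\bullet\tau\ne0$ for almost all terms.

The kernel of $\mathcal E_\phi\to\Omega^1_C$ lies in $\mathcal M_\phi$, formed with respect to $B$. So, by Proposition \ref{normal}, for almost all terms $\mathcal E_\phi$ is an extension of line bundles of degree at most $k\chi^++\epsilon h/r$. Put $l=l_k+\dots+l_m$. Then $r'+kl\le r$, and therefore
$$v(\phi)\le h_\LL(\phi)+r'\chi^++l(k\chi^++\epsilon h/r)\le h_\LL(\phi)+r\chi^++\epsilon h.$$
This is a contradiction.

\emph{Webs.} Choose a generically finite map $Y'\to Y$, with $Y'$ smooth and projective and the preimage of $B$ a strict normal crossings divisor, on which $\omega=\omega_1\cdots\omega_r$ with each $\omega_i$ integrable. Take $k=1$. Outside a proper closed set, $\phi^\bullet\tau$ is a nonzero section of $\phi^*\LL\otimes\Sym^r\mathcal E_\phi$.

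Lift $\phi$ to $Y'$ after a cover $C'\to C$ of degree $b$. Let $\mathcal N_i$ be the saturated line bundle spanned by $\omega_i$ in the pull-back of $\mathcal E_\phi$ to $C'$. The product of the $\mathcal N_i$ is saturated in the symmetric power, so
$$b\,(v(\phi)-h_\LL(\phi))\le\sum_i\deg\mathcal N_i.$$
If $\omega_i$ does not vanish on $C'$, then $\mathcal N_i$ embeds in the pull-back of $\Omega^1_C$, and $\deg\mathcal N_i\le b\chi$. Otherwise the lift is tangent to the foliation $\omega_i=0$, and $\mathcal N_i$ embeds in the logarithmic conormal bundle of Theorem \ref{fol}. In that case $\deg\mathcal N_i\le b\epsilon h/r$ outside a proper closed set. Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{camp}]
The condition on multiplicities gives $N^{(m)}(D_i,\phi)\le m\epsilon_ih_{D_i}(\phi)$. For curves outside $Z\cup\supp E$, Theorem \ref{main}(ii) then gives $(1/M-\epsilon)h_A(\phi)\le2r\max\{0,g(C)-1\}$. Take $\epsilon$ small.
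\end{proof}

\section{Examples and the case of higher dimension}\label{s7}

\subsection{Log canonicity}
On $\PP^2$, take $\omega=x\,dy-y\,dx$, so that $\LL=\OO(2)$ and $m=r=1$. Let $\Delta$ be a combination of lines through the origin, with coefficients at most one and total degree $a$. It is log canonical exactly when $a\le2$. Let $\pi$ be the blow-up of the origin. The curves $\phi(t)=(t^d,t^{d-1})$, for $d\geq2$, are Zariski dense and not $\omega$-integral. They satisfy
$$h_\Delta(\phi)-h_\LL(\phi)=(a-2)d,\qquad N^{(1)}_\pi(\Delta,\phi)\le2a.$$
So both parts of Theorem \ref{main} fail as soon as $a>2$.

\subsection{Optimality in Theorem \ref{vojta}}
In each example below $D=0$, $K_X$ is ample, and infinitely many $\omega$-integral curves satisfy $h_{K_X}=(m+1)(g(C)-1)$. So no smaller coefficient works for all $\epsilon$.

For $m=1$, take the fibres of a product of two curves of genus at least two, with $\omega$ pulled back from the base.

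For $m=2$, take a smooth compact arithmetic ball quotient with infinitely many totally geodesic curves. They are integral for $d_1x\,d_2y-d_1y\,d_2x$, which descends to a section of $K_X^{-1}\otimes(HS^2_X)_3$.

For $m=3$, take the Hecke correspondences on the square of a compact Shimura curve with torsion-free group, as in \cite{ACG12}. They are locally graphs of M\"obius transformations. Hence they are integral for the difference of Schwarzian derivatives
$$(y')^2\big(x'x'''-\tfrac32(x'')^2\big)-(x')^2\big(y'y'''-\tfrac32(y'')^2\big),$$
which is a section of $K_X^{-2}\otimes(HS^3_X)_6$.

\subsection{The contact form}
Let $X$ be any smooth projective surface. The threefold $\PP(T_X)$ carries a contact form $\omega$, with $m=r=1$. The tangent lift of every curve $\phi$ in $X$ is $\omega$-integral, has height $O(h_A(\phi)+g(C))$, and pulls $\LL^{-1}$ back to $\mathcal M_\phi$, formed with $D=0$.

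Conjecture \ref{conj} for this $\omega$ would bound $\deg\mathcal M_\phi$ by $\chi^++\epsilon(h_A(\phi)+g(C))$, except for lifts lying in a proper closed set. The excepted curves are finite in number or solve a fixed first order equation, and then Theorem \ref{vojta} applies to them. Since $h_{K_X}(\phi)\le\deg\mathcal M_\phi+\chi$, we would obtain
$$h_{K_X}(\phi)\le4\max\{0,g(C)-1\}+\epsilon h_A(\phi)$$
for all but finitely many curves on $X$. This is the best bound allowed by \cite{ACG12}. Theorem \ref{vojta} proves it for the solutions of any equation of order at most three, but our method does not reach arbitrary curves.

\end{document}
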